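\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{Vertex operator algebra analogues of maximal rank embeddings
into exceptional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\vac}{{\bf 1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\bo}{\bar{\omega}}
\newcommand{\F}{\mathcal F}
\newcommand{\Br}{{\rm Br}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
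\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{$\;\;\;\;\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Let $L_{\g}(k,0)$ be the simple affine vertex operator algebra of an
exceptional Lie algebra $\g$ at level $k=-h^{\vee}/6-1$. Twelve maximal
reductive subalgebras of maximal rank are conformally embedded at these
levels. We prove that $L_{\g}(k,0)$ is completely reducible for exactly
nine of them. We obtain explicit infinite decompositions for
$A_1\times C_3$ and $A_2\times A_2$ in $F_4$, for $A_1\times A_5$ in
$E_6$, and for $A_2\times A_5$ in $E_7$, which completes the list of
branching rules in the nine cases. For $A_1\times D_6$ in $E_7$ and
$A_1\times E_7$ in $E_8$, where complete reducibility fails, we classify
all singular vectors.
\end{abstract}

\section{Introduction}

Up to conjugacy, the simple Lie algebra of type $F_4$ has three maximal
semisimple subalgebras of rank four. Their types are $B_4$,
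$A_1\times C_3$ and $A_2\times A_2$. Write $L_X(k,\mu)$ for the
irreducible module of level $k$ and highest weight $\mu$ over the affine
Lie algebra of type $X^{(1)}$. Per\v{s}e \cite{P} proved that the first
of these embeddings is conformal at level $-\frac52$, that is, the two
Sugawara vectors coincide, and that
\begin{equation}\label{perse}
L_{F_4}(-\tfrac52,0)\cong L_{B_4}(-\tfrac52,0)\oplus L_{B_4}(-\tfrac52,\bo_4).
\end{equation}

Adamovi\'c and Per\v{s}e \cite{AP} obtained a similar formula for $A_2$
in $G_2$. Conformal embeddings of maximal rank were then classified by
Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v{s}e \cite{AKMPP1}.
For exceptional $\g$ and $k\neq 0,1$, their list of maximal reductive
subalgebras has twelve entries, all at level $k=-h^{\vee}/6-1$. It
contains the two embeddings just mentioned, and two subalgebras with a
center, for which the decomposition is given in \cite{AKMPP1}. For the
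other eight it is shown there that no finite decomposition exists.

Two of these eight embeddings have been studied further. Adamovi\'c and
Milas \cite{AM} decomposed $L_{G_2}(-\frac53,0)$ under $A_1\times A_1$,
by identifying it with a vertex algebra related to chiral differential
operators on $SL_2$. In \cite{AKMPP2} it is proved that $A_1\times D_6$
generates a non-simple subalgebra of $L_{E_7}(-4,0)$, and the
decomposition is left as an open problem.

In this paper we consider all eight embeddings. Denote the fundamental
weights of the first simple factor by $\omega_i$ and those of the second
by $\bo_i$. We prove in Theorems \ref{thm.long} and \ref{thm.short} that
\begin{align*}
L_{F_4}(-\tfrac52,0)&\cong\bigoplus_{r\ge0}
 L_{A_1}(-\tfrac52,r\omega_1)\otimes L_{C_3}(-\tfrac52,r\bo_3),\\
L_{F_4}(-\tfrac52,0)&\cong\bigoplus_{r,s\ge0}
 L_{A_2}(-5,2r\omega_1+2s\omega_2)\otimes L_{A_2}(-\tfrac52,r\bo_1+s\bo_2),\\
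L_{E_6}(-3,0)&\cong\bigoplus_{r\ge0}
 L_{A_1}(-3,r\omega_1)\otimes L_{A_5}(-3,r\bo_3),\\
L_{E_7}(-4,0)&\cong\bigoplus_{r,s\ge0}
 L_{A_2}(-4,r\omega_1+s\omega_2)\otimes L_{A_5}(-4,r\bo_2+s\bo_4).
\end{align*}
To our knowledge these formulas are new. The first two, together with
(\ref{perse}), describe $L_{F_4}(-\frac52,0)$ under all three subalgebras
above. The last two are at non-admissible levels. Our argument also
recovers the decomposition from \cite{AM}.

In the three remaining cases $L_{\g}(k,0)$ is not completely reducible
(Theorem \ref{thm.class}). For $A_1\times D_6$ in $E_7$ and
$A_1\times E_7$ in $E_8$ we prove a replacement for the formulas above.
The singular vectors for the second factor form the direct sum of the
generalized Verma modules $N_{A_1}(k,r\omega_1)$, $r\ge0$, for the first
factor (Theorem \ref{thm.weyl}). This gives all singular vectors for the
pair. We do not classify the singular vectors for $A_2\times E_6$ in
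$E_8$, and we do not determine all composition factors in these three
cases.

The singular vectors in our formulas are monomials in root vectors;
powers of one root vector were used in \cite{AKMPP1}. The main task is to
show that there are no others. The criterion used in \cite{AP,AKMPP1},
which compares conformal weights modulo $\Z$, does not suffice, because
other candidates also have integral conformal weight. We attach to a
singular vector its correlation functions with any number of points. They
are braid invariants in the tensor product of two Knizhnik--Zamolodchikov
(KZ) systems, and we study the two systems separately. Four-point KZ
equations were recently used by Adamovi\'c, M\"oseneder Frajria and Papi
\cite{AMP} to decompose hook-type $\mathcal W$-algebras. In Sections
\ref{sect.short} and \ref{sect.weyl} we also use the Kazhdan--Lusztig
equivalence \cite{KL}.

\section{Affine Lie algebras and KZ equations}

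Here we set up notation and collect the facts on monodromy needed later.

\subsection{Highest weight modules}

Let $\fs$ be a simple Lie algebra with dual Coxeter number $h^{\vee}$,
and normalize its invariant form so that long roots have square length
$2$. For a dominant integral weight $\mu$, let $V_{\fs}(\mu)$ be the
irreducible $\fs$-module, $N_{\fs}(k,\mu)$ the generalized Verma module of
level $k$ induced from it, and $L_{\fs}(k,\mu)$ its irreducible quotient.
Put $c(\mu)=(\mu,\mu+2\rho)$. If $\mu<\nu$ are dominant, then
$c(\mu)<c(\nu)$.

A {\it singular vector} is a nonzero weight vector annihilated by the
positive root vectors of $\fs$ and by all $x(j)$ with $x\in\fs$, $j>0$.
On a singular vector of weight $\mu$ the Sugawara operator $L(0)$ acts by
\begin{equation}\label{sug}
\frac{c(\mu)}{2(k+h^{\vee})}.
\end{equation}

\subsection{Solutions of KZ equations}\label{subsec.kz}

Let $E=V_{\fs}(\nu)$ and let $\kappa\ne0$ be real. Denote by $P_{ij}$ the
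transpositions of factors in $E^{\otimes n}$, and by $\Omega_{ij}$ the
action of the Casimir tensor in factors $i$ and $j$. Set
\begin{equation}\label{T}
T_{ij}=\frac{\Omega_{ij}-(\nu,\nu)}{\kappa}.
\end{equation}
The KZ system \cite{KZ} is the flat system
\begin{equation}\label{kz}
\frac{\partial g}{\partial z_i}=\sum_{j\ne i}\frac{T_{ij}}{z_i-z_j}\,g,
\qquad 1\le i\le n,
\end{equation}
on the space of $n$ distinct points of $\C$. If $H\subseteq E^{\otimes n}$
is stable under all $T_{ij}$ and $P_{ij}$, let $\Sol(T,H)$ be the space of
$H$-valued solutions near the real chamber $z_1>\dots>z_n$. It has
dimension $\dim H$. The generator $\sigma_i$ of the braid group $\Br_n$
acts on it by analytic continuation along a positive half turn exchanging
$z_i$ and $z_{i+1}$, followed by $P_{i,i+1}$. The invariants are the
single-valued solutions which are symmetric under simultaneous
permutations of variables and factors.

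A solution with values in the isotypic component of type $\mu$ is
homogeneous of degree
\begin{equation}\label{degree}
\sum_{i<j}T_{ij}=\frac{c(\mu)-c(n\nu)}{2\kappa}.
\end{equation}
We also allow $T=A+B$, where $A$ and $B$ are of the form (\ref{T}) for two
Lie algebras. Then $\Sol(A+B,H\otimes H')=\Sol(A,H)\otimes\Sol(B,H')$ as
$\Br_n$-modules.

Let $I=(I_1,\dots,I_b)$ be a division of $\{1,\dots,n\}$ into consecutive
blocks, and put $\Br_I=\prod_j\Br_{|I_j|}$. Let $\Sol_I(T,H)$ be the
solution space, in variables $u_1,\dots,u_n$, of the system obtained from
(\ref{kz}) by keeping only the terms whose two indices lie in one block.
It is a $\Br_I$-module, graded by the degree of homogeneity. Fix real
numbers $\zeta_1>\dots>\zeta_b$ and substitute
\begin{equation}\label{cluster}
z_i=\zeta_j+tu_i\qquad(i\in I_j,\ t>0).
\end{equation}

\begin{lem}\label{l.order}
For each nonzero $g\in\Sol(T,H)$ there is a real number $\ord g$ such that
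the leading term $\bar g=\lim_{t\to0}t^{-\ord g}g$ is a nonzero element of
$\Sol_I(T,H)$ of degree $\ord g$. The conditions $\ord g\ge\alpha$ define
a $\Br_I$-stable filtration, and taking leading terms identifies the
associated graded module with $\Sol_I(T,H)$. For $T=A+B$ this filtration
is the tensor product of the filtrations for $A$ and $B$.
\end{lem}
\pf For fixed $u$ we have $t\,\partial_tg=(T_I+O(t))g$, with coefficients
holomorphic at $t=0$. Here $T_I$ is the sum of the $T_{ij}$ over pairs
$i<j$ in one block. By (\ref{degree}) it is diagonalizable with real
eigenvalues. Hence $g$ is a convergent series of terms
$t^{\alpha}Q_{\alpha}(\log t)$, with $\alpha$ real and $Q_\alpha$
polynomial. The lowest term satisfies $Q_\alpha'=(T_I-\alpha)Q_\alpha$.
Since $T_I$ is diagonalizable, $Q_\alpha$ is a constant eigenvector of
$T_I$ with eigenvalue $\alpha$.

As $t\to0$, the equations in $u$ converge locally uniformly to those
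defining $\Sol_I(T,H)$. So the limit of $t^{-\alpha}g$ exists along every
path in the variables $u$ and solves the limiting equations. We get an
injective $\Br_I$-map from the associated graded module to $\Sol_I(T,H)$,
which is bijective by dimension. For the last claim, choose bases for $A$
and for $B$ with linearly independent leading terms. Their products again
have linearly independent leading terms. \epf

Suppose that $\{i,i+1\}$ is the only block with more than one element.
Then the leading terms of order $\alpha$ are $(u_i-u_{i+1})^{\alpha}\xi$
with $T_{i,i+1}\xi=\alpha\xi$, and on them
\begin{equation}\label{local}
\sigma_i=e^{\pi\ii\alpha}P_{i,i+1}.
\end{equation}

For $\fs=sl_m$ and $E=\C^m$ we have $T_{ij}=\gamma(1-P_{ij})$ with
$\gamma=-1/\kappa$. The next fact is known (cf. \cite{O,FV}), and we
recall the argument.

\begin{lem}\label{l.sym}
If $T_{ij}=\gamma(1-P_{ij})$ with $\gamma\in\Z$, then $\Br_n$ acts on
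$\Sol(T,H)$ through the symmetric group $S_n$, and $\Sol(T,H)\cong H$ as
$S_n$-modules.
\end{lem}
\pf Let $\gamma$ vary. The monodromy matrices are entire functions of
$\gamma$, and at $\gamma=0$ they give the permutation action on $H$. By
(\ref{local}) they satisfy the Hecke relation
$(\sigma_i-1)(\sigma_i+e^{2\pi\ii\gamma})=0$. For $\gamma$ near $0$ the
Hecke algebra is semisimple, and the character of $\Sol(T,H)$ is the
specialization of the generic character belonging to $H$. Its values on
the standard basis are polynomials in $e^{2\pi\ii\gamma}$ (see \cite{GP}).
By analyticity this holds for all $\gamma$, so the character at an integer
equals the character at $0$. \epf

\subsection{The Kazhdan--Lusztig equivalence}

Let $\fs=sl_m$ with $m\in\{2,3\}$, let $p\ge2$ be an integer, and put
$q=e^{-\pi\ii/p}$. Let $\mathcal O_{-p}$ be the category of
$\hat\fs$-modules of level $-m-p$ and of finite length, whose composition
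factors have dominant integral highest weights. Let $U_q$ be Lusztig's
quantum group of $\fs$, with Weyl modules $\Delta_q(\nu)$ and irreducible
modules $L_q(\nu)$.

Take $N,X\in\mathcal O_{-p}$. Place $N$ at $\infty$ and copies of $X$ at
$z_1,\dots,z_n$. A {\it conformal block} is a linear form on
$N\otimes X^{\otimes n}$ invariant under the $\fs$-valued rational
functions with poles only at these points. Conformal blocks form a vector
bundle with a flat connection. A section is horizontal if its derivative
in $z_i$ is obtained by applying $L(-1)$ to the $i$-th copy of $X$.

When $X$ is irreducible with top component $V_{\fs}(\nu)^*$, let
$\mathcal B_n(N,\nu)$ be the space of horizontal sections multiplied by
$\prod_{i<j}(z_i-z_j)^{(\nu,\nu)/p}$. This factor corresponds to the shift
in (\ref{T}). The group $\Br_n$ acts on $\mathcal B_n(N,\nu)$ as before.
The tensor product of \cite{KL} represents conformal blocks, and its
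braiding is their monodromy. We use the results of \cite{KL} in the
following form. In type $A$ they need no further restriction on $p$
(cf. \cite[Section 7]{T}).

\begin{prop}[\cite{KL}]\label{p.KL}
The modules $N_{\fs}(-m-p,\nu)$ belong to $\mathcal O_{-p}$. There is a
braided tensor equivalence $\F$ from $\mathcal O_{-p}$ to the category of
finite-dimensional $U_q$-modules of type $1$, which sends
$N_{\fs}(-m-p,\nu)$ to $\Delta_q(\nu)$ and $L_{\fs}(-m-p,\nu)$ to
$L_q(\nu)$. It gives isomorphisms
\[
\mathcal B_n(N,\nu)\cong\Hom_{U_q}(\F N,L_q(\nu)^{\otimes n}),
\]
natural in $N$. On the right, $\Br_n$ acts by the braiding $\check R$,
rescaled so that it fixes the tensor square of a highest weight vector.
\end{prop}

A partition $\tau$ of $n$ with at most $m$ rows determines an irreducible
$S_n$-module $S^{\tau}$ and a dominant weight $\lambda$ of $sl_m$. By
Schur--Weyl duality, $S^\tau$ is the space of highest weight vectors of
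weight $\lambda$ in $(\C^m)^{\otimes n}$.

\begin{lem}\label{l.quantum}
{\rm(1)} For $m=2$, the $\Br_n$-invariants of $L_q(\omega_1)^{\otimes n}$
form a module isomorphic to $\Delta_q(n\omega_1)$.

{\rm(2)} The group $\Br_n$ acts on $L_q(p\omega_1)^{\otimes n}$ through
$S_n$, and
$(L_q(p\omega_1)^{\otimes n}\otimes S^{\tau})^{S_n}\cong L_q(p\lambda)$.
\end{lem}
\pf (1) In the standard basis, the fixed space of $\check R$ is spanned by
$e_1\otimes e_1$, $e_2\otimes e_2$ and one vector
$e_1\otimes e_2+q^{\pm1}e_2\otimes e_1$, where the sign depends on
conventions. So the invariants have dimension at most one in each weight.
They contain the $n+1$ vectors $F^{(j)}e_1^{\otimes n}$, $0\le j\le n$,
which are nonzero because their coordinates in the corresponding weight
spaces are powers of $q$. Thus the invariants form a quotient of
$\Delta_q(n\omega_1)$ of dimension $n+1$.

(2) By the quantum Frobenius homomorphism \cite[Chapter 35]{L}, the
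character of $L_q(p\lambda)$ is that of $V_{\fs}(\lambda)$ with all weights
multiplied by $p$. In particular, $L_q(p\omega_1)$ has a basis
$e_1,\dots,e_m$ of weights $p\epsilon_1,\dots,p\epsilon_m$. The quantum
root vectors $E_\beta$ act on it by zero. Since $[p]_q=0$, the quasi
$R$-matrix is a product of polynomials in the $E_\beta\otimes F_\beta$
with constant term $1$, so it acts trivially. What remains of $\check R$
is the flip multiplied by
$q^{p^2(\epsilon_i,\epsilon_j)-p^2(\epsilon_1,\epsilon_1)}$. Hence
\[
\check R(e_i\otimes e_i)=e_i\otimes e_i,\qquad
\check R(e_i\otimes e_j)=(-1)^pe_j\otimes e_i\quad(i\ne j).
\]
Multiply $e_{i_1}\otimes\dots\otimes e_{i_n}$ by $(-1)^p$ once for each
inversion in $(i_1,\dots,i_n)$. This turns the action into the usual
permutation action. By Schur--Weyl duality the module in question has the
character of $L_q(p\lambda)$, so it is isomorphic to $L_q(p\lambda)$. \epf

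\section{Subalgebras of exceptional Lie algebras}

From now on $\g$ is exceptional, $k=-h^{\vee}/6-1$, and
$\fk=\fa\oplus\fb$ is one of the following maximal subalgebras. A tilde
marks a factor whose roots are short in $\g$, and weights are numbered as
in Bourbaki.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|c|c}
\mbox{case}&\g&k&\fa\times\fb&\ell&\omega_1'\ (\mbox{and }\omega_2')
&\kappa_{\fa}&\kappa_{\fb}\\ \hline
1&F_4&-5/2&A_1\times C_3&1&\bo_3&-1/2&3/2\\
2&E_6&-3&A_1\times A_5&1&\bo_3&-1&3\\
3&E_7&-4&A_2\times A_5&1&\bo_2,\ \bo_4&-1&2\\
4&F_4&-5/2&\tilde A_2\times A_2&2&\bo_1,\ \bo_2&-2&1/2\\
5&G_2&-5/3&\tilde A_1\times A_1&3&\bo_1&-3&1/3\\
6&E_7&-4&A_1\times D_6&1&\bo_6&-2&6\\
7&E_8&-6&A_1\times E_7&1&\bo_7&-4&12\\
8&E_8&-6&A_2\times E_6&1&\bo_1,\ \bo_6&-3&6
\end{array}
\]
Thus $\fa=sl_m$ with $m\in\{2,3\}$, and $\ell$ is its Dynkin index. The
algebras $\hat\fa$ and $\hat\fb$ act at levels $\ell k$ and $k$, and the
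last two columns are $\kappa_{\fa}=\ell k+m$ and
$\kappa_{\fb}=k+h^{\vee}_{\fb}$.

There is a $\Z/m\Z$-grading $\g=\bigoplus_j\g_j$ (cf. \cite[Chapter 8]{K})
with
\[
\g_0=\fk,\qquad
\g_j\cong V_{\fa}(\ell\omega_j)\otimes V_{\fb}(\omega_j')\quad(0<j<m).
\]
Put $\fp=\bigoplus_{j\ne0}\g_j$, $E=V_{\fa}(\ell\omega_1)$ and
$J=V_{\fb}(\omega_1')$, so that $\g_{-1}^*\cong\g_1\cong E\otimes J$. Since
$\fk$ is maximal, the subalgebra generated by $\g_{-1}$ is an ideal, and
therefore equals $\g$. The highest weight $\eta_j$ of $\g_j$ is a long
root of $\g$, and $(\eta_1,\eta_2)=1$ if $m=3$.

Let $P_+$ be the set of dominant integral weights
$\lambda=r\omega_1+s\omega_2$ of $\fa$, where the second term is omitted
if $m=2$. We write
\[
\lambda'=r\omega_1'+s\omega_2',\qquad|\lambda|=r+s.
\]

Let $A_{ij}$ and $B_{ij}$ be the operators (\ref{T}) for
$(\fa,E,\kappa_{\fa})$ and $(\fb,J,\kappa_{\fb})$. Each row of the table
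satisfies
\begin{equation}\label{null}
\frac{(\ell\omega_1,\ell\omega_1)}{\kappa_{\fa}}
+\frac{(\omega_1',\omega_1')}{\kappa_{\fb}}=0,
\end{equation}
where the normalized forms of $\fa$ and $\fb$ are used. So the two shifts
in $A_{ij}+B_{ij}$ cancel. We denote by $H^n_\mu$ the space of highest
weight vectors of weight $\mu$ in $J^{\otimes n}$.

In five cases we need the decomposition
$J\otimes J=J_0\oplus J_1\oplus\cdots$ into irreducible modules. The flip
acts on $J_i$ by $(-1)^i$. The eigenvalue $\beta_i$ of $B_{12}$ on $J_i$
is given by (\ref{degree}):
\begin{equation}\label{exponents}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
\mbox{case}&\mbox{highest weights of }J_0,J_1,\dots&\mbox{values of }c
&\beta_0,\beta_1,\dots\\ \hline
1&2\bo_3,\ 2\bo_2,\ 2\bo_1,\ 0&18,14,8,0&0,-\frac43,-\frac{10}3,-6\\
2&2\bo_3,\ \bo_2+\bo_4,\ \bo_1+\bo_5,\ 0&24,20,12,0&0,-\frac23,-2,-4\\
3&2\bo_2,\ \bo_1+\bo_3,\ \bo_4&\frac{64}3,\frac{52}3,\frac{28}3&0,-1,-3\\
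6&2\bo_6,\ \bo_4,\ \bo_2,\ 0&36,32,20,0&0,-\frac13,-\frac43,-3\\
7&2\bo_7,\ \bo_6,\ \bo_1,\ 0&60,56,36,0&0,-\frac16,-1,-\frac52
\end{array}
\end{equation}

\section{Vertex operator algebra $L_{\g}(k,0)$ as a $\hat\fk$-module}

Put $V=L_{\g}(k,0)=\bigoplus_{d\ge0}V_{(d)}$. It inherits the
$\Z/m\Z$-grading of $\g$. Our starting point is:

\begin{prop}[{\cite[Section 3]{AKMPP1}}]\label{p.conf}
The conformal vector of $V$ is the sum of the Sugawara vectors of $\fa$
and $\fb$.
\end{prop}

\subsection{Singular vectors}

Since $V$ is simple, it has a nondegenerate symmetric bilinear form with
$\langle x(j)v,w\rangle=-\langle v,x(-j)w\rangle$. Put
$\fk_-=\fk\otimes t^{-1}\C[t^{-1}]$, and let $V^{\rm pr}$ be the space of
vectors annihilated by all $x(j)$ with $x\in\fk$, $j>0$. Then
$V^{\rm pr}$ and $\fk_-V$ are orthogonal complements of each other. By the
Poincar\'e--Birkhoff--Witt (PBW) theorem,
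\begin{equation}\label{pbw}
V=\fk_-V+{\rm span}\{y_1(-j_1)\cdots y_n(-j_n)\vac\mid
n\ge0,\ y_i\in\fp,\ j_i\ge1\}.
\end{equation}

Let $x_j$ be a root vector for $\eta_j$. For
$\lambda=r\omega_1+s\omega_2\in P_+$ set
\[
v_\lambda=x_1(-1)^rx_2(-1)^s\vac .
\]
For $rs=0$ these vectors appear in \cite[Section 4]{AKMPP1}.

\begin{lem}\label{l.v}
The vector $v_\lambda$ is $\hat\fk$-singular of weight
$(\ell\lambda,\lambda')$ and does not lie in $\fk_-V$. Every
$\hat\fk$-singular vector of this weight is proportional to $v_\lambda$.
\end{lem}
\pf If $m=3$, then $x_1$ and $x_2$ commute and span the standard module
for the group $SL_2$ of the root $\eta_1-\eta_2$. So in all cases each
nonzero $x$ in the span of the $x_j$ is conjugate to a long root vector.
Hence $[x,[x,y]]=-2(x,y)x=0$ for $y\in\fk$. For $j\ge1$ it follows that
$[y(j),x(-1)]=[y,x](j-1)$ commutes with $x(-1)$ and annihilates $\vac$.
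Thus $x(-1)^n\vac\in V^{\rm pr}$, and by polarization
$v_\lambda\in V^{\rm pr}$. The positive root vectors of $\fk$ commute with
the $x_j$, so they annihilate $v_\lambda$.

We have $x_1(-1)^n\vac\ne0$ because $k\notin\Z_{\ge0}$. If $m=3$, the
vectors $v_\lambda$ with $|\lambda|=n$ therefore span a nonzero quotient
of the irreducible $SL_2$-module $S^n\C^2$, so all of them are nonzero.

Every root $\beta$ satisfies $(\beta,\sum_j\eta_j)\le m$, with equality
only if $\beta$ is one of the $\eta_j$. Hence $v_\lambda$ spans its weight
space in $V_{(|\lambda|)}$. This gives the last claim, since the weight of
a singular vector determines its conformal weight by Proposition
\ref{p.conf}. The opposite weight space of $V_{(|\lambda|)}$ is spanned by
the analogous monomial for the roots $-\eta_j$, which lies in
$V^{\rm pr}$ by the same argument. It pairs nontrivially with $v_\lambda$,
so $v_\lambda\notin\fk_-V$. \epf

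\begin{prop}\label{p.crit}
Assume that every $\hat\fk$-singular vector in $V$ has weight
$(\ell\lambda,\lambda')$ for some $\lambda\in P_+$. Then
\[
V\cong\bigoplus_{\lambda\in P_+}
L_{\fa}(\ell k,\ell\lambda)\otimes L_{\fb}(k,\lambda').
\]
\end{prop}
\pf By Lemma \ref{l.v}, $V^{\rm pr}=\bigoplus_\lambda U(\fk)v_\lambda$,
and the $\fk$-module $V^{\rm pr}\cap\fk_-V$ has no highest weight vector.
So $V=V^{\rm pr}\oplus\fk_-V$, and by induction on conformal weight the
$v_\lambda$ generate $V$ over $\hat\fk$. A nonzero proper submodule of
$U(\hat\fk)v_\lambda$ would lie in $\fk_-V$ and contain a singular vector,
which is impossible. Hence these modules are irreducible. They are
pairwise non-isomorphic, so their sum is direct. \epf

\subsection{Correlation functions}

For $w\in V$ and $n\ge0$ define a function $f^n_w$ with values in
$(\g_{-1}^{\otimes n})^*=E^{\otimes n}\otimes J^{\otimes n}$ by
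\[
f^n_w(z_1,\dots,z_n)(y_1\otimes\dots\otimes y_n)
=\langle w,y_1(z_1)\cdots y_n(z_n)\vac\rangle ,
\]
where $y(z)=\sum_jy(j)z^{-j-1}$. It is rational and symmetric, with poles
only at $z_i=z_j$ (cf. \cite{FHL}). The map $w\mapsto f_w^n$ commutes with
$\fk$.

\begin{lem}\label{l.f}
Let $w$ be a $\hat\fk$-singular vector.

{\rm(1)} We have $f^n_w\ne0$ for some $n$.

{\rm(2)} The function $f^n_w$ is a $\Br_n$-invariant in
$\Sol(A,E^{\otimes n})\otimes\Sol(B,J^{\otimes n})$.

{\rm(3)} If $m=2$ and $n$ is minimal with $f^n_w\ne0$, then $f^n_w$ is a
polynomial.
\end{lem}
\pf Claim (1) holds because $\g_{-1}$ generates $\g$. For $x\in\fk$ we
have $(x,y_j)=0$, and $w$ is orthogonal to $\fk_-V$. This gives the Ward
identity
\begin{equation}\label{ward}
\langle w,x(z)y_1(z_1)\cdots y_n(z_n)\vac\rangle=\sum_j\frac{1}{z-z_j}
\langle w,y_1(z_1)\cdots[x,y_j](z_j)\cdots y_n(z_n)\vac\rangle .
\end{equation}
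By Proposition \ref{p.conf}, the derivative of $y_i(z_i)$ is computed by
the sum of the Sugawara operators $L^{\fa}(-1)$ and $L^{\fb}(-1)$. As in
\cite{KZ}, identity (\ref{ward}) then gives the KZ system with residues
$\Omega^{\fa}_{ij}/\kappa_{\fa}+\Omega^{\fb}_{ij}/\kappa_{\fb}$. These
equal $A_{ij}+B_{ij}$ by (\ref{null}), which proves (2).

If $m=2$, the singular part of $y_i(z_i)y_j(z_j)$ involves only a current
from $\fk$ and the identity. By (\ref{ward}), the polar part of $f^n_w$ at
$z_i=z_j$ is expressed linearly through $f^{n-2}_w$. This proves (3). \epf

Let $V[\mu]$ be the space consisting of $0$ and the $\hat\fb$-singular
vectors of $\fb$-weight $\mu$. It is an $\hat\fa$-module. In cases 4--8
the number $p=-\kappa_{\fa}$ is an integer greater than $1$. A finitely
generated submodule of $V[\mu]$ has a finite filtration by quotients of
generalized Verma modules, so it then lies in $\mathcal O_{-p}$.

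\begin{lem}\label{l.Phi}
In cases 4--8, let $N$ be a finitely generated $\hat\fa$-submodule of
$V[\mu]$. For each $n$ there is a $U_q$-homomorphism
\[
\Phi^n_N:\F N\longrightarrow
\big(L_q(\ell\omega_1)^{\otimes n}\otimes\Sol(B,H^n_\mu)\big)^{\Br_n},
\]
compatible with restriction to submodules of $N$. If $\Phi^n_N=0$, then
$f^n_w=0$ for all $w\in N$.
\end{lem}
\pf Write $U(\hat\fa)\g_{-1}(-1)\vac=X\otimes J^*$, where $X$ is a highest
weight $\hat\fa$-module with top component $E^*$. The positive modes of
$\fb$ annihilate this space.

We first show that $X$ is irreducible. Since $\kappa_{\fa}<0$, a singular
vector outside the top of $X$ has a dominant weight $\nu$ with
$c(\nu)<c(\ell\omega_{m-1})$, congruent to $\ell\omega_{m-1}$ modulo the
root lattice. For $\ell=1$ there is no such weight. In cases 4 and 5 the
only one is $\nu=\omega_1$, and (\ref{sug}) places the vector one step
below the top. We would get an irreducible $\fa$-submodule of dimension
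$m$ in $V^{\rm pr}\cap V_{(2)}$. By (\ref{pbw}), its dual would occur in
$\fp\oplus(\fp\otimes\fp)$. But the irreducible $\fa$-modules occurring
there have dimensions $1,6,8,15,27$ in case 4 and $1,3,4,5,7$ in case 5.
So $X$ is irreducible.

Now consider
\[
\langle w,Y(a_1\otimes\xi_1,z_1)\cdots Y(a_n\otimes\xi_n,z_n)\vac\rangle,
\qquad w\in N,\ a_i\in X,\ \xi_i\in J^*,
\]
as a linear map from $N\otimes X^{\otimes n}$ to $J^{\otimes n}$. Its
values lie in $H^n_\mu$. By the residue theorem for the currents of $\fa$,
its components are conformal blocks. Its derivative in $z_i$ is obtained
by applying $L^{\fa}(-1)+L^{\fb}(-1)$ to $a_i\otimes\xi_i$. The Ward
identity for $\fb$ still holds, so the second term acts by
$\kappa_{\fb}^{-1}\sum_{j\ne i}\Omega^{\fb}_{ij}/(z_i-z_j)$. By
(\ref{null}) we obtain an element of
$\mathcal B_n(N,\ell\omega_1)\otimes\Sol(B,H^n_\mu)$. It is rational and
symmetric, hence $\Br_n$-invariant, and Proposition \ref{p.KL} turns it
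into $\Phi^n_N$. Taking all $a_i$ in the top of $X$ recovers $f^n_w$. \epf

\section{Embeddings of $A_1\times C_3$ into $F_4$, $A_1\times A_5$ into
$E_6$ and $A_2\times A_5$ into $E_7$}

This section deals with cases 1--3. Here $E=\C^m$ and
$A_{ij}=\gamma(1-P_{ij})$, with $\gamma=2,1,1$ respectively. We begin with
a computation in at most three variables.

\begin{lem}\label{l.columns}
Let $1\le j\le m$. Every $\Br_j$-invariant in
$\Sol(A,\Lambda^jE)\otimes\Sol(B,J^{\otimes j})$ is homogeneous, of degree
$1-j$ if $j<m$ and of degree $-m$ if $j=m$.
\end{lem}
\pf For $j=1$ the solutions are constant. For $j=2$ they are sums of terms
$(z_1-z_2)^{d_i}\xi$ with $\xi\in\Lambda^2E\otimes J_i$ and
$d_i=2\gamma+\beta_i$. By (\ref{local}), such a term is invariant exactly
when $d_i+i$ is an odd integer. By (\ref{exponents}), the sequences
$(d_0,d_1,\dots)$ in the three cases are
\[
(4,\tfrac83,\tfrac23,-2),\qquad(2,\tfrac43,0,-2),\qquad(2,1,-1).
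\]
In each of them only the last entry qualifies, as claimed.

Let $j=3$. Then $\fb=sl_6$ and $J=\Lambda^2\C^6$. The space
$\Sol(A,\Lambda^3E)$ is the sign representation of $\Br_3$, in degree $6$.
So we must find the weights $\mu$ for which $M=\Sol(B,H^3_\mu)$ contains a
vector $g\ne0$ with $\sigma_1g=\sigma_2g=-g$.

By (\ref{local}) and (\ref{exponents}), the eigenvalues of $\sigma_1$ on
$M$ are $\pm1$. The multiplicity of $-1$ is the multiplicity of
$V_{\fb}(\mu)$ in $J_2\otimes J=J^*\otimes J$. Hence it equals one, and
$\mu$ is $0$, $\bo_1+\bo_5$ or $\bo_2+\bo_4$. By the Pieri rule, $\dim M$
is $1$, $2$ or $3$ respectively. By (\ref{degree}), the elements of $M$
have degree $(c(\mu)-36)/4$, which is $-9$, $-6$ or $-4$. This is an
integer, so the full twist
$(\sigma_1\sigma_2)^3=(\sigma_1\sigma_2\sigma_1)^2$ acts trivially on $M$.

The space $M/\C g$ has dimension at most two, and $\sigma_1,\sigma_2$ are
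unipotent on it. There $\sigma_1\sigma_2\sigma_1$ has square one and
determinant one, so it is a scalar. It conjugates $\sigma_1$ to
$\sigma_2$, so $\sigma_1=\sigma_2$ on $M/\C g$. Therefore
$\sigma_1\sigma_2$ is unipotent on $M$. Having finite order, it is the
identity.

Identify $M$ with $H^3_\mu$ by evaluation at the configuration of cube
roots of unity. Rotation of this configuration by $2\pi/3$ is a braid
conjugate to $\sigma_1\sigma_2$. By homogeneity it acts as a scalar
multiple of a cyclic permutation of the factors. So a $3$-cycle acts on
$H^3_\mu$ by a scalar. The scalar is $1$, because a $3$-cycle is conjugate
to its inverse. Thus $H^3_\mu\subseteq S^3J\oplus\Lambda^3J$. This module
is multiplicity free, with components given by the partitions
\[
(3,3),\ (2,2,1,1),\ (1^6)\qquad\mbox{and}\qquad(3,1,1,1),\ (2,2,2).
\]
We conclude that $\dim M=1$ and $\mu=0$. The total degree is $6-9=-3$.
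\epf

\begin{thm}\label{thm.long}
In cases 1, 2 and 3,
\[
L_{\g}(k,0)\cong\bigoplus_{\lambda\in P_+}
L_{\fa}(k,\lambda)\otimes L_{\fb}(k,\lambda').
\]
\end{thm}
\pf Let $w$ be a $\hat\fk$-singular vector of weight $(\lambda,\mu)$, with
$\lambda=r\omega_1+s\omega_2$. By Proposition \ref{p.crit} it suffices to
show that $\mu=\lambda'$.

Choose $n$ with $f=f^n_w\ne0$. Then $f$ is a $\Br_n$-invariant in
$\Sol(A,S^{\tau})\otimes\Sol(B,J^{\otimes n})$, where $\tau$ is the
partition of $n$ belonging to $\lambda$. By Lemma \ref{l.sym} the first
factor is irreducible and isomorphic to $S^{\tau}$. So $f$, regarded as a
map $\Sol(B,J^{\otimes n})^*\to\Sol(A,S^\tau)$, is onto.

Let $I$ have the column lengths of $\tau$ as block sizes. Exactly
$|\lambda|$ blocks have size less than $m$. Let $\varepsilon$ be the
antisymmetrizer of $\prod_jS_{|I_j|}$, acting on $\Sol(A,E^{\otimes n})$
by monodromy. It is nonzero on $S^\tau$, so $(\varepsilon\otimes1)f\ne0$.
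This solution is $\Br_I$-invariant. By Lemmas \ref{l.order} and
\ref{l.sym}, its leading term lies in
\[
\bigotimes_j\Big(\Sol(A,\Lambda^{|I_j|}E)\otimes
\Sol(B,J^{\otimes|I_j|})\Big)^{\Br_{|I_j|}}.
\]
By Lemma \ref{l.columns} it has degree $|\lambda|-n$. Since
$\varepsilon\otimes1$ preserves the filtration, we get
\begin{equation}\label{bound}
\ord f\le|\lambda|-n .
\end{equation}

Now expand $f$ under the substitution (\ref{cluster}), using associativity
in $V$. The coefficient of $t^{d-n}$ is a sum of terms
\begin{equation}\label{ope}
\langle w,Y(a_1,\zeta_1)\cdots Y(a_b,\zeta_b)\vac\rangle ,
\end{equation}
where $a_j$ is a homogeneous component of $\prod_{i\in I_j}y_i(u_i)\vac$
and the conformal weights of the $a_j$ add up to $d$. By (\ref{bound}),
some term with $d\le|\lambda|$ is nonzero. The vector $a_j$ has degree
$-|I_j|$ in the $\Z/m\Z$-grading, so its conformal weight is at least $1$
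when $|I_j|<m$. Hence in that term $a_j\in\g_{-|I_j|}(-1)\vac$ for
$|I_j|<m$, and $a_j\in\C\vac$ for $|I_j|=m$.

Thus (\ref{ope}) defines a nonzero $\fk$-homomorphism from $U(\fk)w$ to
$\g_1^{\otimes r}\otimes\g_2^{\otimes s}$. In particular $\mu\le\lambda'$.
Comparing $w$ with $v_\lambda$ by means of (\ref{sug}), we find that $w$
has conformal weight
\begin{equation}\label{wt}
|\lambda|+\frac{c(\mu)-c(\lambda')}{2\kappa_{\fb}}.
\end{equation}
On the other hand, $w$ pairs nontrivially with a monomial from
(\ref{pbw}). The weights of $\fp$ take the values $0,\pm1$ on the highest
coroot of $\fa$, and $\lambda$ takes the value $|\lambda|$. So the monomial
has at least $|\lambda|$ factors, and (\ref{wt}) is at least $|\lambda|$.
Since $\kappa_{\fb}>0$, we get $c(\mu)\ge c(\lambda')$, and hence
$\mu=\lambda'$. \epf

\section{Embeddings of $A_2\times A_2$ into $F_4$ and $A_1\times A_1$ into
$G_2$}\label{sect.short}

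In cases 4 and 5 we have $\fb=sl_m$, $J=\C^m$ and $p=\ell$. Moreover
$B_{ij}=\gamma(1-P_{ij})$ with $\gamma=-\ell$. Case 5 of the next theorem
is due to Adamovi\'c and Milas \cite{AM}.

\begin{thm}\label{thm.short}
In cases 4 and 5,
\[
L_{\g}(k,0)\cong\bigoplus_{\lambda\in P_+}
L_{\fa}(\ell k,\ell\lambda)\otimes L_{\fb}(k,\lambda').
\]
\end{thm}
\pf Let $w$ be a $\hat\fk$-singular vector. Every dominant weight of $\fb$
has the form $\lambda'$, so we may write the weight of $w$ as
$(\nu,\lambda')$. Choose $n$ with $f^n_w\ne0$, and let $\tau$ be the
partition of $n$ belonging to $\lambda$. By Lemma \ref{l.sym},
$\Sol(B,H^n_{\lambda'})\cong S^\tau$.

Put $N=U(\hat\fa)w$. By Lemmas \ref{l.Phi} and \ref{l.quantum}(2),
$\Phi^n_N$ is a nonzero homomorphism $\F N\to L_q(\ell\lambda)$. So the
highest weight module $N$ has $L_{\fa}(\ell k,\ell\lambda)$ as a quotient,
and $\nu=\ell\lambda$. Proposition \ref{p.crit} finishes the proof. \epf

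Taking the summands with $\lambda=0$ in Theorems \ref{thm.long} and
\ref{thm.short} gives:

\begin{coro}
In cases 1--5, the vertex subalgebras of $L_{\g}(k,0)$ generated by $\fa$
and by $\fb$ are simple, and each is the commutant of the other.
\end{coro}

\section{Embeddings of $A_1\times D_6$ into $E_7$ and $A_1\times E_7$ into
$E_8$}\label{sect.weyl}

We turn to cases 6 and 7, where $m=2$, $\ell=1$, and $p=2$ or $p=4$
respectively.

\begin{lem}\label{l.cartan}
Let $w$ be a $\hat\fk$-singular vector of $\fb$-weight $\mu$, and let $n$
be minimal with $f^n_w\ne0$. Then $\mu=n\omega_1'$.
\end{lem}
\pf Regard $f=f^n_w$ as a $\Br_n$-map
$\Sol(A,E^{\otimes n})^*\to\Sol(B,H^n_\mu)$, and let $Z\ne0$ be its image.
Apply Lemma \ref{l.order} with $\{i,i+1\}$ as the only block having more
than one element.

The orders occurring in $\Sol(A,E^{\otimes n})$ are $0$ and $2/p$. By
Lemma \ref{l.f}(3), $\ord f\ge0$. Expanding $f$ in a basis of
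$\Sol(A,E^{\otimes n})$ with independent leading terms, we see that all
elements of $Z$ have order at least $-2/p$. By (\ref{exponents}) the only
possible orders are $0$ and $\beta_1$, where $\beta_1=-\frac13$ or
$-\frac16$.

The eigenvalues of $\sigma_i$ on $\Sol(A,E^{\otimes n})$ are $1$ and
$-e^{2\pi\ii/p}$. So its eigenvalues on $Z$ are fourth roots of unity. An
element of $Z$ of order $\beta_1$ would give the eigenvalue
$-e^{\pi\ii\beta_1}$, which is not a fourth root of unity. Hence all
nonzero elements of $Z$ have order $0$. Taking leading terms is then
injective on $Z$, and (\ref{local}) shows that $\sigma_i$ acts trivially
on $Z$.

This holds for every $i$ and every choice of the real points $\zeta_j$.
So a nonzero $g\in Z$ is a single-valued symmetric function. The
coefficients of negative powers in its Laurent expansion in $z_i-z_{i+1}$
vanish for all real $\zeta_1>\dots>\zeta_{n-1}$, and therefore vanish
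identically. By symmetry and the theorem of Hartogs, $g$ is holomorphic on
$\C^n$. Its degree (\ref{degree}) is thus nonnegative, which means
$c(\mu)\ge c(n\omega_1')$. Since $\mu\le n\omega_1'$, equality follows.
\epf

\begin{thm}\label{thm.weyl}
In cases 6 and 7, $V[\mu]=0$ unless $\mu=n\omega_1'$ for some integer
$n\ge0$, and
\[
V[n\omega_1']=U(\hat\fa)v_{n\omega_1}\cong N_{\fa}(k,n\omega_1).
\]
\end{thm}
\pf Every nonzero $\hat\fa$-submodule of $V[\mu]$ contains a
$\hat\fk$-singular vector. So the first claim follows from Lemma
\ref{l.cartan}.

Let $N$ be a finitely generated submodule of $V[n\omega_1']$ containing
$v_{n\omega_1}$. The space $\Sol(B,H^n_{n\omega_1'})$ is the trivial
one-dimensional $\Br_n$-module. By Lemma \ref{l.quantum}(1), $\Phi^n_N$
maps $\F N$ to $\Delta_q(n\omega_1)$. Its kernel is $\F N'$ for a
submodule $N'$ of $N$, and $f^n_w=0$ for all $w\in N'$ by Lemma
\ref{l.Phi}. By Lemma \ref{l.cartan}, $N'$ contains no singular vector, so
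$N'=0$.

Thus $N$ embeds into $N_{\fa}(k,n\omega_1)$. By (\ref{sug}), the image of
$v_{n\omega_1}$ lies in the top component. Hence
$N=U(\hat\fa)v_{n\omega_1}\cong N_{\fa}(k,n\omega_1)$. Since $N$ was
arbitrary, the theorem follows. \epf

\begin{coro}
In cases 6 and 7, the commutant of $\hat\fb$ in $L_{\g}(k,0)$ is generated
by $\fa$. Up to scalars, the $\hat\fk$-singular vectors are the
$v_{n\omega_1}$, $n\ge0$, and one further vector for each $n$ with
\[
n+1=ip+j,\qquad i\ge1,\quad 0<j<p.
\]
This vector has weight $((n-2j)\omega_1,n\omega_1')$ and conformal weight
$n+ij$.
\end{coro}
\pf The commutant is $V[0]$. For the values of $n$ in the statement, the
Weyl module $\Delta_q(n\omega_1)$ of quantum $sl_2$ has length two, with
socle $L_q((n-2j)\omega_1)$. For all other $n$ it is irreducible. Now
apply Proposition \ref{p.KL}, Theorem \ref{thm.weyl} and (\ref{sug}). \epf

\section{Complete reducibility of $L_{\g}(k,0)$}

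It remains to show that Theorems \ref{thm.long} and \ref{thm.short} cover
all completely reducible cases in our table. In case 6 the failure of
complete reducibility over $\hat\fk$ also follows from \cite{AKMPP2}.

\begin{prop}\label{p.nonss}
In cases 6, 7 and 8, $V$ is completely reducible neither over $\hat\fa$
nor over $\hat\fk$.
\end{prop}
\pf The algebra $\fa$ and the root vectors for $\pm\eta_1$ generate a
subalgebra $\fs\cong sl_{m+1}$ of $\g$. It acts at level $k$, and
$k+m+1=1-p<0$. By (\ref{sug}), $N_{\fs}(k,0)$ has no singular vector of
positive conformal weight. So it is irreducible and embeds into $V$. The
PBW theorem for $\hat\fs$ then gives
$U(\hat\fa)v_{p\omega_1}\cong N_{\fa}(k,p\omega_1)$.

The component of this module one step below the top is
$\fa\otimes V_{\fa}(p\omega_1)$. On it, $y(1)$ acts as $k-\Omega_{12}$
followed by pairing the first factor with $y$. Since $p\ge2$, this
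component contains $V_{\fa}(p\omega_1-\alpha_1)$, where $\alpha_1$ is the
first simple root of $\fa$. On that submodule
\[
\Omega_{12}=\tfrac12\big(c(p\omega_1-\alpha_1)-c(p\omega_1)-2m\big)=-p-m=k.
\]
So $N_{\fa}(k,p\omega_1)$ is a reducible highest weight module, and $V$ is
not completely reducible over $\hat\fa$. Irreducible highest weight
$\hat\fk$-modules are completely reducible over $\hat\fa$, which gives the
second claim. \epf

\begin{thm}\label{thm.class}
Let $\g$ be an exceptional simple Lie algebra. Let $\fk$ be a maximal
reductive subalgebra of maximal rank which is conformally embedded at a
level $k\ne0,1$. Then $L_{\g}(k,0)$ is a completely reducible
$\hat\fk$-module if and only if $(\g,\fk)$ is not one of
\[
(E_7,A_1\times D_6),\qquad(E_8,A_1\times E_7),\qquad(E_8,A_2\times E_6).
\]
\end{thm}
\pf By \cite[Section 3]{AKMPP1}, $k=-h^{\vee}/6-1$, and $(\g,\fk)$ is
either one of cases 1--8 or one of $(F_4,B_4)$, $(G_2,A_2)$,
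$(E_6,D_5\times\C)$, $(E_7,E_6\times\C)$. For the last four pairs,
$L_{\g}(k,0)$ is decomposed into irreducible modules in
\cite{P,AP,AKMPP1}. Cases 1--8 are settled by Theorems \ref{thm.long} and
\ref{thm.short} and Proposition \ref{p.nonss}. \epf

\begin{rem}
The analogue of Theorem \ref{thm.weyl} is false in case 8. We have
$S^2\g=V_{\g}(2\theta)\oplus{\bf 3875}\oplus\C$, where $\theta$ is the
highest root. The $\fk$-module $\fb$ occurs in
$\g_1\otimes\g_2\subset S^2\g$, but not in ${\bf 3875}$ (see \cite{MP}).
So it occurs at least twice in
$V_{(2)}\supseteq\g\oplus V_{\g}(2\theta)$. It occurs at most once in
$\fk_-V\cap V_{(2)}$, which is a quotient of
$\fk\oplus S^2\fk\oplus(\fk\otimes\fp)$. Hence $V$ has a singular vector
whose $\fb$-weight is the highest root of $E_6$, and this weight is not of
the form $\lambda'$.
\end{rem}

\end{document}
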